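\documentclass[12pt]{article}
\usepackage{a4wide,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cJ}{{\cal J}}

\begin{document}
\begin{center}
{\large\bf The $B_K$ Kaon Parameter in the Chiral Limit\\
from the Pion Bag Parameter}\\[0.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We calculate the two-loop double chiral logarithms of the bag parameter of a
meson with degenerate valence quarks, for arbitrary sea-quark masses. We use
them to take published lattice results for the $\pi^-\to\pi^+$ transition from
the physical pion mass to the chiral limit. The two-flavor limit, which differs
from the three-flavor one only at order $1/N_c^2$, is $0.486\pm0.018$. Removing
also the mass of the strange sea quark gives $\hat B_K^\chi=0.48\pm0.04$, to be
compared with $0.38\pm0.15$ from large $N_c$ hadronic models.
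\end{abstract}

\section{Introduction}

The strong dynamics of $K^0$--$\overline K^0$ mixing at short distances is
summarized by
\be
\label{defB}
C(\nu)\,\langle\overline K^0|\,[\bar s\gamma_\mu(1-\gamma_5)d]^2\,|K^0\rangle
=\frac{16}{3}\,\hat B_K F_K^2m_K^2\,,
\ee
where $C(\nu)$ is the three-flavor Wilson coefficient. Lattice QCD gives
$\hat B_K\simeq0.75$ at the percent level \cite{FLAG}. The value for
$m_u=m_d=m_s=0$, called $\hat B_K^\chi$, is the lowest-order 27-plet coupling
of Chiral Perturbation Theory (ChPT). It also governs $\Delta I=3/2$ kaon
decays, and it is much less well known.

Three kinds of determination are relevant here. The $1/N_c$ expansion
\cite{BBG,BP00,PR00} writes the first correction to $3/4$ as an integral of a
function $F[Q^2]$ over the momentum flowing between the two weak currents.
This led to $0.36\pm0.15$ in \cite{CP03} and to $0.38\pm0.15$ in the work of
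Bijnens, G\'amiz and Prades \cite{BGP}. The error comes mainly from modelling
$F[Q^2]$ at intermediate momenta. Lattice extrapolations from heavy pions gave
$0.34\pm0.02$ with two flavors and $0.39\pm0.03$ in the quenched approximation
\cite{RBC}. Three-flavor one-loop ChPT was later found to converge poorly at
such masses \cite{Allton}. Finally, Pich and Rodr\'{\i}guez-S\'anchez obtain
$0.59\pm0.02$ from a one-loop analysis of $K\to\pi\pi$ rates \cite{PRS}. The
last three numbers have small quoted errors but are spread over a range of
0.25, so they have not settled the value.

Here we start much closer to the chiral limit. The matrix element in
(\ref{defB}) with $s$ replaced by $u$ enters neutrinoless double beta decay. It
has been computed on the lattice \cite{CalLat,Detmold}, most recently at the
physical pion mass and in the continuum limit \cite{Boyle}. Its $SU(3)$
relation to kaon amplitudes was used in \cite{SU3} to predict the pion matrix
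element. We use the relation in the opposite direction.

This requires the dependence on the valence and sea masses. The one-loop
result is known \cite{oneloop,PQ}, but it does not describe the lattice data.
We therefore calculate the double logarithms at two loops. The closest earlier
calculation is that of \cite{Buchler} for the octet $K\to\pi\pi$ amplitude. To
our knowledge, those of the bag parameter have not been given before. All
lattice numbers below are taken from the literature.

Section~\ref{formulas} lists the loop integrals we need. Section~\ref{pion}
relates $\hat B_K^\chi$ to the pion bag parameter. The double logarithms are
derived in Section~\ref{logs}, with individual diagrams in the appendix.
Section~\ref{results} contains the numerical analysis, and the last section
compares it with earlier work.

\section{Some Two-loop Formulas}
\label{formulas}

We work in Euclidean space with $d=4-2\epsilon$ and set the lowest-order decay
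constant to one. The leading logarithm at one and two loops follows from the
leading pole of the graphs with lowest-order vertices \cite{Weinberg}. One
replaces $1/(16\pi^2\epsilon)$ by $-L$, where $L=\ln(m^2/\mu^2)/(16\pi^2)$.
Which meson mass $m$ is used matters only for the subleading terms. We write
$\doteq$ for equality of leading ultraviolet logarithms.

For a squared mass $y$, the tadpole and the bubble are
\be
T(y)=\int_k\frac1{k^2+y}\doteq yL\,,\qquad
G_y(q)=\int_k\frac{1}{(k^2+y)((k+q)^2+y)}\,.
\ee
We have $\int_q q^{-4}\doteq-L$ and
\be
\label{moments}
\int_q G_y(q)\,\{q^2,\;1,\;q^{-2},\;q^{-4}\}\doteq
\{-2y^3,\;y^2,\;-y,\;\tfrac12\}\,L^2\,.
\ee
The first two entries are products of tadpoles. The other two follow from the
vacuum sunset integral, whose double logarithm is $-\frac12L^2$ times the sum
of its squared masses. Lower powers of $q^2$ have no ultraviolet double pole.

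For $p^2=-x$ we define
\be
\cD=(p+q)^2+x=q^2(1+u)\,,\qquad u=\frac{2p\cdot q}{q^2}\,,\qquad
z=\frac{p^2}{q^2}\,.
\ee
The angular averages of $u^2,u^4,u^6$ are $z,2z^2,5z^3$. Expanding in $u$
gives the on-shell sunset integrals $\int_q q^{2n}G_y/\cD\doteq S_nL^2$, with
\be
\label{sunset}
S_0=-y-\tfrac12x\,,\quad S_1=y^2+xy+x^2\,,\quad
S_2=-2y^3-xy^2-2x^2y-\tfrac52x^3\,.
\ee
For $y=x$ we also need the numerator $q_1^2q_2^2$, where $q_i=p+k_i$ and the
$k_i$ are the three line momenta. We call its coefficient $S_{11}$. Multiplying
$\sum_iq_i^2=\sum_i(k_i^2+x)-4x$ by $q_1^2$ and integrating gives
$S_2+2S_{11}=-6x^3-4xS_1$. Hence $S_{11}=-\frac{21}{4}x^3$.

\section{The Pion Bag Parameter and Known Constraints}
\label{pion}

For $m_u=m_d$ we define
\be
C(\nu)\,\langle\pi^+|\,[\bar u\gamma_\mu(1-\gamma_5)d]^2\,|\pi^-\rangle
=\frac{16}{3}\,\hat B_\pi F_\pi^2m_\pi^2\,.
\ee
The exchange $u\leftrightarrow s$ turns this into (\ref{defB}), so
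$\hat B_\pi=\hat B_K$ for three equal masses. Let $\hat B^{(2)}$ be the limit
of $\hat B_\pi$ for $m_u=m_d\to0$ at the physical $m_s$. We write
\be
\label{master}
\hat B_\pi=R\,\hat B^{(2)}\,,\qquad
\hat B^{(2)}=(1+\Delta_s)\,\hat B_K^\chi\,.
\ee
The factor $R$ has an expansion in the pion mass alone.

The strange quark enters $\Delta_s$ only through closed loops. A loop inside
one factor of the factorized matrix element cancels against $F_\pi^2m_\pi^2$.
The non-factorizable part is of order $1/N_c$, and a quark loop in it costs
another power. Therefore
\be
\Delta_s={\cal O}(1/N_c^2)\,.
\ee
At the order kept in \cite{BP00,PR00,CP03,BGP}, $\hat B^{(2)}$ and
$\hat B_K^\chi$ are the same quantity.

At lowest order in ChPT the operator is proportional to
$(\vec e\cdot\vec\cJ_\mu)^2$. Here $\vec e$ is a null isovector and
$i\vec\tau\cdot\vec\cJ_\mu$ is the isovector part of $U^\dagger\partial_\mu U$.
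Graphs in which the two currents are not connected reproduce
$F_\pi^2m_\pi^2$. The remaining one-loop graphs give the factor $1-3M^2L$,
with $M$ the lowest-order pion mass \cite{oneloop}. At this order the sea-quark
masses appear only in an analytic term, also in the partially quenched theory
\cite{PQ}.

\section{The Double Logarithms}
\label{logs}

\subsection{Pion loops}

With two flavors, $U=\sigma+i\vec\tau\cdot\vec\pi$ and the current is
\be
\vec w_\mu=\sigma\partial_\mu\vec\pi-\vec\pi\,\partial_\mu\sigma
+\vec\pi\times\partial_\mu\vec\pi\,.
\ee
In this subsection we set $M=1$. We define $\rho=\vec\pi^2$, $D=1-\partial^2$
and $s=1-\sigma=\rho/2+\rho^2/8+\cdots$. Since $2s=\rho+s^2$, the strong
Lagrangian is $\frac12\vec\pi\cdot D\vec\pi+\frac12sDs$.

By isospin symmetry we may replace $e_ae_b$ by a traceless diagonal matrix with
entries $t_a$. With $\Phi=\sum_at_a\pi_a^2$, the parity-even part of the
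operator is
\be
O=(1-2\rho)\sum_at_a(\partial\pi_a)^2+\partial\Phi\cdot\partial\rho
-\Phi\left[(\partial\vec\pi)^2-(\partial\sigma)^2\right].
\ee
We need it on shell and at zero momentum transfer. We may thus integrate by
parts and use the equations of motion,
\be
\partial^2\vec\pi=\lambda\vec\pi\,,\qquad
\partial^2\sigma=\lambda\sigma-1\,,\qquad
\lambda=\sigma-(\partial\vec\pi)^2-(\partial\sigma)^2=1+\frac{Ds}{\sigma}\,.
\ee
They imply $\sum_at_a(\partial\pi_a)^2=\frac12\partial^2\Phi-\lambda\Phi$, and
so
\begin{align}
O&\to\Phi\left[6(\partial\sigma)^2+2\lambda(1+\sigma^2)-5\sigma\right]
\nonumber\\
&=\Phi\left[-1+(1+4D)s+2s^2+6(\partial s)^2+{\cal O}(s^3)\right].
\end{align}

Adding $O/2$ to the Lagrangian shifts the squared pole mass of $\pi_a$ by
$-t_aRF_\pi^2m_\pi^2$ at first order in $t_a$. The problem is thus reduced to a
mass calculation with
\begin{align}
\label{Ldef}
{\cal L}={}&\frac12\sum_a\pi_a(x_a-\partial^2)\pi_a
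+\frac18\sum_{a,b}\pi_a^2(\beta_{ab}-\alpha_{ab}\partial^2)\pi_b^2
+\frac1{16}\left[\rho^3+2\rho(\partial\rho)^2\right]\nonumber\\
&+\frac12\left[\frac98\Phi\rho^2+\rho\,\partial\Phi\cdot\partial\rho
+\frac32\Phi(\partial\rho)^2\right],
\end{align}
where $x_a=1-t_a$, $\alpha_{ab}=1+4(t_a+t_b)$ and $\beta_{ab}=1+5(t_a+t_b)$.
The diagrams are evaluated in the appendix. They sum to
\be
\label{pole}
m_{\pi,a}^2\doteq1+\frac12L+\frac{17}8L^2
-t_a\left(1-\frac92L+\frac{49}8L^2\right).
\ee
The part independent of $t_a$ agrees with the known pion mass \cite{twoloop}.
The same references give $F_\pi\doteq1-L-\frac54L^2$, so that
$F_\pi^2m_\pi^2\doteq1-\frac32L-\frac38L^2$. Dividing, we obtain
\be
\label{RLL}
R\doteq1-3M^2L+2M^4L^2\,.
\ee

\subsection{Kaon and eta loops}

We now evaluate only the graphs that connect the two currents. We use a
background field, as was done at one loop in \cite{FG}. We write
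\be
U=W\,e^{i\eta\lambda_8}\,e^X\,,\qquad
W=\begin{pmatrix}\sigma+i\vec\tau\cdot\vec\pi&0\\0&1\end{pmatrix},\qquad
X=\sqrt2\begin{pmatrix}0&K\\-K^\dagger&0\end{pmatrix},
\ee
with the mass matrix $\chi={\rm diag}(M^2,M^2,\chi_s)$. Separating the two
currents turns each graph into a one-loop graph with non-strange legs. Terms
quadratic in $K$ or in $\eta$ are therefore sufficient. With $n=K^\dagger K$
and $\nabla_\mu K=(\partial_\mu+\frac i2\vec\tau\cdot\vec w_\mu)K$, they are
\begin{align}
{\cal L}_{K\eta}&=|\nabla K|^2
+n\left(\frac{\chi_s+M^2\sigma}2-\frac{\vec w^2}4\right)
+\frac12(\partial\eta)^2+\frac{2\chi_s+M^2\sigma}{6}\,\eta^2\,,\nonumber\\
\vec\cJ_\mu&=\left(1-\frac n2\right)\vec w_\mu+\vec c_\mu\,,\qquad
\vec c_\mu=\frac i2\left(K^\dagger\vec\tau\,\nabla_\mu K
-\nabla_\mu K^\dagger\,\vec\tau K\right).
\end{align}
The squared masses are $y=(\chi_s+M^2)/2$ and $y_\eta=(2\chi_s+M^2)/3$.

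The tadpoles $\langle n\rangle=2T(y)$ and $\langle\eta^2\rangle=T(y_\eta)$
multiply $F^2$ by $1-T(y)$ and $M^2$ by $1-T(y_\eta)/6$. In the one-loop term
$-3M^2L/F^2$ they produce
\be
\label{tad}
\delta_{\rm tad}\doteq\left(-3y+\tfrac12y_\eta\right)M^2L^2\,.
\ee

The other graphs contain a bubble of two bilinears,
\be
\langle nn\rangle=2G_y\,,\qquad
\langle\eta^2\eta^2\rangle=2G_{y_\eta}\,,\qquad
\langle c^a_\mu c^b_\nu\rangle=-\delta^{ab}
\left(\delta_{\mu\nu}-\frac{q_\mu q_\nu}{q^2}\right)H\,,
\ee
where $H\doteq\frac16(q^2+4y)G_y+\frac23T(y)$. The contact term of
$\langle cc\rangle$ has cancelled against the seagull terms. Apart from
parallel transport, the pion background corrects these bubbles only at second
order and with isospin 0 or 1. Such corrections do not contribute to an
operator of isospin 2.

Let $W\to We^{i\vec\tau\cdot\vec\psi}$. Then
$\delta\sigma=-\vec\pi\cdot\vec\psi$ and
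$\delta\vec w_\mu=\nabla_\mu\vec\psi-\vec w_\mu\times\vec\psi$, where
$\nabla_\mu=\partial_\mu-\vec w_\mu\times{}$ on isovectors. Using
$\nabla_\mu\vec c_\mu=0$ and $\partial_\mu\vec w_\mu=M^2\vec\pi$, the response
to the bilinears is
\begin{align}
(M^2-\partial^2)\vec\psi&=\vec w_\mu\times\vec c_\mu
-\tfrac12\vec w_\mu\partial_\mu n+\tfrac16M^2\vec\pi\,\eta^2
+{\cal O}(\pi^2)\,,\nonumber\\
\delta\vec\cJ_\mu&=\vec c_\mu-\tfrac12n\,\vec w_\mu+\nabla_\mu\vec\psi
-\vec w_\mu\times\vec\psi\,.
\end{align}
We need $\langle(\vec e\cdot\delta\vec\cJ_\mu)^2\rangle$ at second order in
the background. The square of $\vec c$ drops out because $\vec e^{\,2}=0$. By
partial integration, the product of $\vec c$ and $\nabla\vec\psi$ becomes
\be
-e_ae_b\left[(\vec w_\mu\times\vec c_\mu)^a\psi^b
+c_\mu^a(\vec w_\mu\times\vec\psi)^b\right].
\ee
These two terms have the same loop integral and opposite isospin factors, so
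they cancel. We divide the rest by the tree-level value $p^2=-M^2$ and find
\begin{align}
\label{bubble}
\delta_{\rm bub}=\frac1{p^2}\int_q\bigg\{&
H\left(p^2-\frac{(p\cdot q)^2}{q^2}\right)
\left(\frac2{\cD}+\frac{(p+q)^2}{\cD^2}\right)\nonumber\\
&+\frac{G_y}2\left(p_\mu-(p+q)_\mu\frac{p\cdot q}{\cD}\right)^2
+\frac{M^4G_{y_\eta}}{18}\,\frac{(p+q)^2}{\cD^2}\bigg\}\,.
\end{align}
Expanding in $u$, averaging over angles and using (\ref{moments}) gives
\begin{align}
\label{bubLL}
\delta_{\rm bub}&\doteq\int_q\left\{
\frac{H}{4q^2}(9+9z+15z^2)+\frac{G_y}8(3+3z+9z^2)
+\frac{G_{y_\eta}}{18}(z+2z^2)\right\}\nonumber\\
&\doteq\left[-\frac34y^2+\frac32yM^2+\frac78M^4
+\frac{M^2(y_\eta+M^2)}{18}\right]L^2\,.
\end{align}
The sum of (\ref{RLL}), (\ref{tad}) and (\ref{bubLL}) is
\be
\label{full}
\frac{\hat B_\pi}{\hat B_K^\chi}\doteq1-3M^2L
+\left(\frac{941}{432}M^4-\frac{163}{216}M^2\chi_s
-\frac3{16}\chi_s^2\right)L^2\,.
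\ee

This also fixes the sea-quark terms of the partially quenched theory with
three sea quarks. Let the valence mass parameter be $\chi_v$ and the sea ones
$\chi_S$. The double pole is a quadratic polynomial, symmetric in the $\chi_S$.
For $\chi_v=0$ the isosinglet fields decouple from the graphs above, and each
sea quark supplies one doublet $K$. The contributions then add, so there is no
term $(\sum_S\chi_S)^2$. Comparing with (\ref{full}), the sea-dependent part is
\be
\label{sea}
-\sum_S\left(\frac3{16}\chi_S^2+\frac{163}{216}\chi_v\chi_S\right)L^2\,.
\ee

\subsection{Comparison with $F[Q^2]$}

For equal masses and large $Q^2$, the order $p^4$ expression for $F[Q^2]$ in
\cite{BGP} contains the term $-\bar L M^4/Q^2$, with
\be
\label{Lbar}
\bar L=4(2L_1+5L_2+L_3)+12L_9-24L_5+32L_8\,.
\ee
Its integral contributes the single logarithm $-\bar LM^4L$ to $R$.

This gives a check on (\ref{bubLL}). One heavy flavor shifts each $L_i$ by
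$-\Gamma_iL_K/2$, where $L_K$ is $L$ at the kaon mass. For the four
combinations in (\ref{Lbar}), $\Gamma=\frac18,\frac1{12},\frac18,\frac1{16}$
\cite{GL}. This predicts a term $\frac14M^4L_KL$. In (\ref{bubLL}) we put
$G_y\to-L_K$ and $H\to-q^2L_K/6$, and the $z^2$ terms give the coefficient
$\frac74$. The part $M^2/2$ of $y$ in (\ref{tad}) gives $-\frac32$. The sum is
$\frac14$, as required.

\section{Chiral Limit Results}
\label{results}

\subsection{The physical point}

Table~\ref{tabB} lists the matrix elements $\langle{\cal O}_3\rangle$ from
Table~V of \cite{Boyle}, in the $\overline{\rm MS}$ scheme at 3~GeV. The bag
parameter is $B_\pi=3\langle{\cal O}_3\rangle/(4m_\pi^2f_\pi^2)$, with
$f_\pi=\sqrt2F_\pi$. The decay constants are from \cite{Blum} for the first two
rows and from \cite{Detmold} for the others.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
 & $m_\pi$ & $f_\pi$ & $\langle{\cal O}_3\rangle$ & $B_\pi$
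 & ratio & fit & model\\
\hline
48I & 139.6 & 131    & 1.765(7)  & 0.396 &       &       &      \\
64I & 139.2 & 131    & 1.715(7)  & 0.387 &       &       &      \\
32I & 301.9 & 147.54 & 11.69(11) & 0.442 & 1.142 & 1.146 & 1.143\\
24I & 341.0 & 151.55 & 16.51(10) & 0.464 & 1.171 & 1.180 & 1.174\\
32I & 359.9 & 154.28 & 19.23(14) & 0.468 & 1.209 & 1.195 & 1.188\\
24I & 431.1 & 163.72 & 32.60(16) & 0.491 & 1.240 & 1.242 & 1.239\\
\hline
\end{tabular}
\caption{Lattice input, with $m_\pi$ and $f_\pi$ in MeV and
$\langle{\cal O}_3\rangle$ in $10^{-4}$~GeV$^4$. The ratios of $B_\pi$ are
taken at equal gauge coupling, 24I/48I and 32I/64I. The last two columns
follow from (\ref{Rfit}) and (\ref{model}).}
\label{tabB}
\end{table}

The first two ensembles have $a^{-1}=1.7295$ and $2.3586$~GeV. Linear
extrapolation in $a^2$ gives $B_\pi=0.376(4)(8)(4)$. The first error is
statistical and the second is the difference between the two renormalization
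schemes of \cite{Boyle}. The third allows 1\% for $m_\pi^2f_\pi^2$. With
$C(3~{\rm GeV})=0.749/0.529$ from \cite{Aoki10},
\be
\label{Bpi}
\hat B_\pi=0.533\pm0.014\,.
\ee
The less precise $B_\pi=0.421(23)$ of \cite{CalLat} would raise a weighted
average by 2\%. We do not use the matrix elements of \cite{Detmold}. They are
smaller by a factor of two, which \cite{Boyle} attributes to their
normalization.

\subsection{The two-flavor limit}

Let $\xi=m_\pi^2/(16\pi^2F^2)$ and $\ell=\ln(M_V^2/m_\pi^2)$, with
$M_V=0.77$~GeV. We use $16\pi^2F^2=1.19$~GeV$^2$, which corresponds to
$F_\pi/F=1.062$ \cite{FLAG}. In terms of the physical pion mass, (\ref{RLL})
fixes the $\ell^2$ term in
\be
\label{Rfit}
R=1+3\xi(\ell+b)+\xi^2\left(\tfrac72\ell^2+c\,\ell+k\right).
\ee
At leading order in $1/N_c$, $c=16\pi^2\bar L$. The two sets of $L_i$ in
\cite{BGP}, completed with $L_8=L_5/2$, give $c=11$ and $15$. We take
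$c=13\pm13$.

We fit $b$ and $k$ to the four ratios in Table~\ref{tabB}, with an error of
0.012 on each. The conditions
$R(m_\pi)={\rm ratio}\times R(139.4~{\rm MeV})$ are linear in both parameters.
Their least-squares solution is
\be
b=-1.30-0.050\,c\,,\qquad k=14.1-0.29\,c\,,\qquad
R_{\rm phys}=1.118-0.0016\,c\,.
\ee
For $c=13$ we have $\chi^2\simeq2$ with two degrees of freedom. The one-loop
form gives $\chi^2\simeq22$ with three.

At the physical mass the two corrections in (\ref{Rfit}) are 0.072 and 0.025.
The fit error is 0.005 and the range of $c$ contributes 0.021. A common 2\%
shift of the ratios moves $R_{\rm phys}$ by 0.010. This allows for finite
volume and for the mistuned strange mass of the heavier ensembles. A term
$\pm60\,\xi^3$, about as large as $k\xi^2$ at the heaviest mass, moves it by
0.015. Rounding the total up,
\be
\label{B2}
R_{\rm phys}=1.097\pm0.030\,,\qquad \hat B^{(2)}=0.486\pm0.018\,.
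\ee

Above 300~MeV the $\xi^2$ term exceeds the $\xi$ term, so we compare with a
resummed model. We take the order $p^2$ function $F^{(2)}[Q^2]$ of \cite{BGP}
for equal masses and damp its mass dependence with a vector pole in each
current,
\be
\label{model}
R_{\rm model}=1+\int_0^\infty\frac{{\rm d}Q^2}{16\pi^2F^2}\,
\frac{3-F^{(2)}[Q^2]}{(1+Q^2/M_V^2)^2}=1+\xi\,g(M_V^2/m_\pi^2)\,.
\ee
The substitution $Q^2=m_\pi^2(1-v)^2/v$ makes the integrand rational and gives
\begin{align}
g(\omega)={}&3\omega-\omega^2\left[2-(\omega-3)\ln\omega
+(\omega-1)\sqrt{1-4/\omega}\;{\rm arccosh}\,\frac{\omega-2}{2}\right]
\nonumber\\
&+\omega^2\,\frac{(\omega+1)\ln\omega-2(\omega-1)}{(\omega-1)^3}\,.
\end{align}
With no fitted parameter, this follows the ratios in Table~\ref{tabB} within
2\%. It gives $R_{\rm phys}=1.111$, inside the range (\ref{B2}). We use it only
as a check.

\subsection{The strange sea quark}

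We measure the masses in units of the physical strange mass,
$r_v=\chi_v/\chi_s$ and $r_S=\chi_S/\chi_s$, with $\chi_s=0.47$~GeV$^2$. At
order $1/N_c^2$ there is a single sea-quark loop. Each flavor then adds the
same function to $\ln\hat B_\pi$, and $\Delta_s$ can be obtained by varying the
\emph{light} sea quarks. We write this function as
\begin{align}
\phi(r_v,r_S)&=\kappa_0r_S+\kappa_1r_S^2+\kappa_2r_vr_S+h(r_v,r_S)\,,
\nonumber\\
h(r_v,r_S)&=-\left(\frac{\chi_s}{16\pi^2F^2}\right)^2
\left(\frac3{16}r_S^2+\frac{163}{216}r_vr_S\right)
\ln^2\frac{(r_v+r_S)\chi_s}{2\mu^2}\,,
\end{align}
where $h$ is (\ref{sea}). The quantity we want is $\Delta_s\simeq\phi(0,1)$.

Consider two ensembles with the same coupling and valence mass, and with light
sea masses $m_l$ and $m_l'$. Their bare bag parameters $B$ and $B'$ give the
slope at the midpoint,
\be
\Sigma=\frac{\partial\phi}{\partial r_S}
\simeq\frac{m_s}{2(m_l'-m_l)}\ln\frac{B'}{B}\,.
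\ee
The renormalization factor and the one-loop finite-volume effect cancel in
this ratio. The data are in Table~\ref{tabS}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
volume & $am_v$ & $am_l,\ am_l'$ & $B$ & $B'$ & $r_v$ & $r_S$ & $\Sigma$\\
\hline
$24^3$ & 0.001 & 0.005, 0.010 & 0.4652(55) & 0.4631(40) & 0.11 & 0.28
 & $-0.017(56)$\\
$32^3$ & 0.002 & 0.004, 0.008 & 0.4408(39) & 0.4500(48) & 0.10 & 0.24
 & $0.072(48)$\\
\hline
$24^3$ & 0.010 & 0.005, 0.010 & 0.5431(22) & 0.5439(18) & 0.35 & 0.28
 & $0.006(20)$\\
$32^3$ & 0.008 & 0.004, 0.008 & 0.5135(18) & 0.5141(20) & 0.31 & 0.24
 & $0.004(18)$\\
\hline
$16^3$ & 0.010 & 0.010, 0.030 & 0.546(8) & 0.527(7) & 0.35 & 0.62
 & $-0.033(19)$\\
\hline
\end{tabular}
\caption{Sea-quark slopes from Tables III and IV of \cite{Aoki10} and Table I
of \cite{Antonio}. Including the residual mass, $am_s=0.038$, $0.0278$ and
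$0.0375$ for the $24^3$, $32^3$ and $16^3$ lattices.}
\label{tabS}
\end{table}

The weighted averages of the three blocks are
\be
\Sigma_i=0.034(36)\,,\quad0.005(13)\,,\quad-0.033(19)\,,
\ee
at $(r_v,r_S)=(0.10,0.26)$, $(0.33,0.26)$ and $(0.35,0.62)$. The combination
\be
Y=\Sigma+h(0,1)-\frac{\partial h}{\partial r_S}
=\Delta_s+\kappa_1(2r_S-1)+\kappa_2r_v
\ee
is linear in the three unknowns. For $\mu=M_V$ the double logarithms add
$0.023$, $0.030$ and $-0.027$ to the $\Sigma_i$. We find $\kappa_0=0.16$,
$\kappa_1=-0.13$, $\kappa_2=-0.10$ and
\be
\Delta_s=1.49\,Y_1-1.16\,Y_2+0.67\,Y_3=0.005\pm0.058\,.
\ee
The first two blocks share their gauge configurations. We have ignored the
expected positive correlation, which would reduce the error.

We estimate three omitted effects. For the single logarithms we vary $\mu$
between 0.5 and 1~GeV, which moves $\Delta_s$ by at most 0.022. A term $r_S^3$
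with a coefficient as large as $\kappa_1$ moves it by 0.02. Two sea-quark loops
allow a term $\kappa_3(\sum_Sr_S)^2$, of order $1/N_c^3$. With the simulated
strange mass at $r_S\simeq1.14$, this biases $\Delta_s$ by $3.3\,\kappa_3$. We
take $|\kappa_3|\le0.015$, which gives 0.05. This range is slightly larger than
$\kappa_0^2/2$, the difference between adding the loops in $\hat B_\pi$ and in
$\ln\hat B_\pi$. In quadrature,
\be
\label{Ds}
\Delta_s=0.005\pm0.058_{\rm stat}\pm0.058_{\rm syst}\,.
\ee
Discarding the small $16^3$ lattices and setting $\kappa_1=0$ gives
$\Delta_s=0.07$, within this range.

Inserting (\ref{Bpi}), (\ref{B2}) and (\ref{Ds}) in (\ref{master}), we arrive
at
\be
\label{final}
\hat B_K^\chi=0.483\pm0.013_{\hat B_\pi}\pm0.013_{R}\pm0.039_{\Delta_s}
=0.48\pm0.04\,.
\ee

\section{Summary and Conclusions}

The large $N_c$ results $0.36\pm0.15$ \cite{CP03} and $0.38\pm0.15$ \cite{BGP}
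agree with (\ref{final}), whose error is smaller by a factor of 3.5. At the
order in $1/N_c$ used there, the comparison is with (\ref{B2}), and the factor
is eight. The gain comes from replacing the model for $F[Q^2]$ by a measured
matrix element that lies about 10\% from its chiral limit.

The early lattice values $0.34\pm0.02$ and $0.39\pm0.03$ \cite{RBC} are lower
than ours. Given (\ref{Bpi}), they would require $R(1+\Delta_s)=1.57$ and
$1.37$, where we find $1.10\pm0.09$. The value $0.59\pm0.02$ of \cite{PRS}
would require $0.90$ and is higher than ours by about two standard deviations.
In the conventions of that paper, (\ref{final}) corresponds to
$g_{27}\simeq0.24$ instead of $0.29$. These three results have smaller quoted
errors than ours. However, they apply ChPT at masses of the order of $m_K$,
whereas we expand in the physical pion mass and estimate the omitted orders.

The double logarithms (\ref{RLL}), (\ref{full}) and (\ref{sea}) are exact
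results of ChPT. The number (\ref{final}) depends in addition on the lattice
input, and its truncation errors are estimates, not bounds. It does not improve
$\hat B_K$ at the physical kaon mass. The largest uncertainty is that of
$\Delta_s$, which assumes that a single sea-quark loop dominates. A lattice
calculation of $\hat B_\pi$ at a second, lighter strange mass would test this
directly.

\appendix
\section{The Two-loop Pion Diagrams}

We evaluate the self-energy of $\pi_a$ from (\ref{Ldef}) to first order in
$t=t_a$. Terms linear in $t_b$ drop out of any unrestricted sum over $b$. At
one loop,
\be
\label{self}
\Pi_a=\frac12\sum_b\beta_{ab}T(x_b)
+\left[\alpha_{aa}(p^2-x_a)+\beta_{aa}\right]T(x_a)\,.
\ee
The one-loop pole and residue are therefore
\be
\bar x_a=1-t+\left(\tfrac12+\tfrac92t\right)L\,,\qquad Z_a=1-(1+7t)L\,.
\ee
There are five contributions to the coefficient of $L^2$.

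(i) The one-loop graph with a corrected propagator. In (\ref{self}) we put
$T(x_b)\to Z_b\bar x_bL$, $x_a\to\bar x_a$ and $p^2=-\bar x_a$. This gives
\be
-\tfrac34(1+5t)+\left(\tfrac12+\tfrac72t\right)-(1+16t)
=-\tfrac54-\tfrac{65}4t\,.
\ee

(ii) The sunset with a closed flavor loop. Here $\alpha=1+4t$, $\beta=1+5t$ and
$(x,y)=(1-t,1)$. From (\ref{sunset}), $S_0=-\frac32+\frac12t$, $S_1=3-3t$ and
$S_2=-\frac{15}2+\frac{25}2t$. Then
\be
-\tfrac32\left(\alpha^2S_2+2\alpha\beta S_1+\beta^2S_0\right)=\tfrac92+21t\,.
\ee

(iii) The sunset with a single flavor line. Here $\alpha=1+8t$, $\beta=1+10t$
and $x=y=1-t$, so that
\be
-\left(\alpha^2S_{11}+2\alpha\beta S_1+\beta^2S_0\right)=\tfrac34+\tfrac34t\,.
\ee

(iv) and (v) The double tadpoles of the two brackets in (\ref{Ldef}). We
contract four fields using $\langle\pi_b^2\rangle\doteq x_bL$ and
$\langle(\partial\pi_b)^2\rangle\doteq-x_b^2L$, and set $p^2=-x_a$. The
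coefficients of $L^2\pi_a^2$ are
\begin{gather}
\rho^3\to105-84t\,,\qquad\rho(\partial\rho)^2\to-60+120t\,,\nonumber\\
\Phi\rho^2\to63t\,,\qquad\rho\,\partial\Phi\cdot\partial\rho\to-48t\,,\qquad
\Phi(\partial\rho)^2\to-36t\,.
\end{gather}
The self-energy is twice the coefficient of $\pi_a^2$ in ${\cal L}$. The two
brackets thus contribute $-\frac{15}8+\frac{39}2t$ and $-\frac{249}8t$.

The five terms add up to $\frac{17}8-\frac{49}8t$, as stated in (\ref{pole}).

\begin{thebibliography}{99}

\bibitem{FLAG} Y. Aoki et al. (Flavour Lattice Averaging Group),
arXiv:2111.09849.

\bibitem{BBG} W.A. Bardeen, A.J. Buras and J.-M. G\'erard,
Phys. Lett. {\bf B 211} (1988) 343.

\bibitem{BP00} J. Bijnens and J. Prades,
J. High Energy Phys. {\bf 01} (2000) 002.

\bibitem{PR00} S. Peris and E. de Rafael, Phys. Lett. {\bf B 490} (2000) 213.

\bibitem{CP03} O. Cat\`a and S. Peris,
J. High Energy Phys. {\bf 03} (2003) 060.

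\bibitem{BGP} J. Bijnens, E. G\'amiz and J. Prades, hep-ph/0601197.

\bibitem{RBC} Y. Aoki et al., Phys. Rev. {\bf D 72} (2005) 114505;
Phys. Rev. {\bf D 73} (2006) 094507. The values are as quoted in \cite{BGP}.

\bibitem{Allton} C. Allton et al., arXiv:0804.0473.

\bibitem{PRS} A. Pich and A. Rodr\'{\i}guez-S\'anchez, arXiv:2102.09308.

\bibitem{CalLat} A. Nicholson et al., arXiv:1805.02634.

\bibitem{Detmold} W. Detmold, W.I. Jay, D.J. Murphy, P.R. Oare and
P.E. Shanahan, arXiv:2208.05322.

\bibitem{Boyle} P. Boyle et al., arXiv:2508.01900.

\bibitem{SU3} M.J. Savage, Phys. Rev. {\bf C 59} (1999) 2293;
V. Cirigliano, W. Dekens, M. Graesser and E. Mereghetti,
Phys. Lett. {\bf B 769} (2017) 460.

\bibitem{oneloop} J. Bijnens, H. Sonoda and M.B. Wise,
Phys. Rev. Lett. {\bf 53} (1984) 2367; S.R. Sharpe, hep-lat/9205020.

\bibitem{PQ} M.F.L. Golterman and K.C. Leung,
Phys. Rev. {\bf D 57} (1998) 5703;
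R.S. Van de Water and S.R. Sharpe, hep-lat/0507012.

\bibitem{Buchler} M. B\"uchler, hep-ph/0511087.

\bibitem{Weinberg} S. Weinberg, Physica {\bf A 96} (1979) 327;
J. Bijnens, G. Colangelo and G. Ecker, Phys. Lett. {\bf B 441} (1998) 437.

\bibitem{twoloop} U. B\"urgi, Nucl. Phys. {\bf B 479} (1996) 392;
J. Bijnens, G. Colangelo, G. Ecker, J. Gasser and M.E. Sainio,
Nucl. Phys. {\bf B 508} (1997) 263.

\bibitem{FG} J.P. Fatelo and J.-M. G\'erard,
Phys. Lett. {\bf B 347} (1995) 136.

\bibitem{GL} J. Gasser and H. Leutwyler, Nucl. Phys. {\bf B 250} (1985) 465.

\bibitem{Blum} T. Blum et al., arXiv:1411.7017.

\bibitem{Aoki10} Y. Aoki et al., arXiv:1012.4178.

\bibitem{Antonio} D.J. Antonio et al., hep-ph/0702042.

\end{thebibliography}
\end{document}
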